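\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\pos}{pos}

\title{A Steinitz Theorem for Tropical Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in positive characteristic every $4$-connected graph is
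the link of the tropicalization of an irreducible surface, and that
this fails for $3$-connected graphs. This is a converse, in dimension
two, to the connectivity theorems for tropical varieties. It follows
from a tropical analogue of Steinitz's Theorem: the links of
tropicalizations of irreducible surfaces with rays in general position
in $\RR^4$ are exactly the $4$-connected nonplanar graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field with the trivial valuation. If
$X\subset (K^*)^n$ is an irreducible surface, then $\trop(X)$ is the
support of a pure two-dimensional rational fan $\Sigma$ with pointed
cones. The \emph{link} of $\Sigma$ is the graph whose vertices are the
rays and whose edges are the two-dimensional cones. We call a graph
arising in this way a \emph{tropical link} over $K$. All graphs are
finite and simple.

Irreducibility forces a tropical variety to be highly connected.
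Maclagan and Yu \cite{MY} proved that a pointed $d$-dimensional complex
supported on the tropicalization of an irreducible variety is
$d$-connected through codimension one. Their theorem was extended to
positive characteristic in \cite{G+}, and Lee \cite{Lee} proved a version
for uniquely balanced complexes. For $d=2$ it says that the two ends of
an edge never separate a tropical link. These results are obstructions
to realizability, and they leave open which combinatorial types
actually occur.

In this paper we prove a converse for surfaces: once a graph is
$4$-connected, there is no further obstruction. A fan in $\RR^4$ is in
\emph{general position} if every set of at most four of its rays is
linearly independent.

\begin{theorem}[Tropical Steinitz Theorem]\label{t:main}
Let $K$ be an algebraically closed field of positive characteristic, and
let $G$ be a graph. The following are equivalent.
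\begin{enumerate}
\item There is an irreducible surface $X\subset (K^*)^4$ such that
$\trop(X)$ is the support of a fan in general position with link $G$.
\item The graph $G$ is $4$-connected and nonplanar.
\end{enumerate}
\end{theorem}

The implication from (1) to (2) holds in every characteristic. For the
converse we use special properties of surfaces over $\Fp$, and we do not
know whether it holds in characteristic zero. The fan can, however, be
chosen to be the same for all primes $p$; see Remark~\ref{r:char}.

Theorem~\ref{t:main} is related to Steinitz's Theorem as the theorem of
\cite{MY} is related to Balinski's. Steinitz's Theorem says that the
graphs of three-dimensional polytopes are the $3$-connected planar
graphs, and the polytopes may be taken rational
\cite[Lecture~4]{Ziegler}. The cones over the edges of a rational
polytope with the origin in its interior form the tropicalization of an
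irreducible surface in $(K^*)^3$, namely a general one whose Newton
polytope is a multiple of the polar polytope. So Steinitz's Theorem
describes the tropical links in $\RR^3$. Theorem~\ref{t:main} treats
codimension two, where the fan is no longer governed by a polytope.
Together the two theorems cover all $4$-connected graphs.

\begin{corollary}\label{c:all}
Every $4$-connected graph is a tropical link over every algebraically
closed field of positive characteristic.
\end{corollary}

In particular almost every graph is a tropical link over such a field.
The theorem also applies to very sparse graphs, and then gives fans that
cannot be decomposed into smaller balanced fans.

\begin{corollary}\label{c:girth}
Let $K$ be as in Theorem~\ref{t:main}. For every $g$ there is an
irreducible surface in $(K^*)^4$ whose tropicalization has a $4$-regular
link of girth at least $g$, and has a unique balanced weighting up to
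scaling.
\end{corollary}

\begin{proof}
There are $4$-regular $4$-connected graphs of arbitrarily large girth
\cite{Wormald}, and by Euler's formula they are nonplanar once the girth
exceeds three. In a fan in general position, a ray and its four
neighbors satisfy only one linear relation. The balancing condition
therefore determines the ratios of the weights at every ray.
\end{proof}

The number four in Corollary~\ref{c:all} is sharp. This is a consequence
of the following obstruction, which also shows that a tropical link with
no vertex of degree two is $3$-connected.

\begin{theorem}[Separation Theorem]\label{t:sep}
Let $X\subset (K^*)^n$ be an irreducible surface over any algebraically
closed field, and let $G$ be the link of a fan with support $\trop(X)$.
Let $S$ be a set of vertices of $G$. For all but at most one component
$C$ of $G-S$, the rays in $C\cup S$ span a space of dimension at most
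$|S|$.
\end{theorem}

\begin{example}\label{e:sharp}
Let $G$ be the union of two copies of $K_5$ that share a triangle $S$.
This graph is $3$-connected, so it satisfies the condition of \cite{MY}.
If it were a tropical link, then by Theorem~\ref{t:sep} one of the two
copies would lie in a three-dimensional subspace. Intersecting with the
unit sphere would give a planar drawing of $K_5$. So $G$ is not a
tropical link in any characteristic.
\end{example}

The main difficulty is the construction of surfaces. It is easy to find
curves on a projective surface whose pattern of intersections is $G$:
take general lines in the plane and blow up the unwanted intersection
points. To map the complement of the curves to $(K^*)^4$, however, we need
four independent linear relations among their classes. The intersection
matrix must then have corank four, which puts it on the boundary of what
the Hodge index theorem allows. Up to sign, such matrices are the subject
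of Colin de Verdi\`ere's theory \cite{CdV}. They were connected to
Steinitz's Theorem by Lov\'asz \cite{Lovasz}, and to tropical surfaces by
Babaee and Huh \cite{BH}.

We create the four relations one at a time. The first comes from a family
of curves with two prescribed singular fibers. The second comes from a
pencil, two of whose members are made negative and contracted. The last
two come from general members of big linear systems.

Section~\ref{s:sep} contains the proof of Theorem~\ref{t:sep} and of the
necessity of (2). In Section~\ref{s:minor} we show that every
$4$-connected nonplanar graph has a decomposition suited to the
construction. The first two relations are produced in
Section~\ref{s:surfaces}, and Theorem~\ref{t:main} is proved in
Section~\ref{s:proof}. We end with open problems in
Section~\ref{s:open}.

\section{Proof of the Separation Theorem}\label{s:sep}

Let $X$ be an irreducible surface, let $\Sigma$ be a fan with support
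$\trop(X)$, and let $G$ be its link, which is connected. Write $u_v$ for
the primitive generator of the ray $v$. The matrix in the next lemma is,
up to sign, the tropical Laplacian of \cite{BH}.

\begin{lemma}\label{l:hodge}
There is a real symmetric matrix $M$, indexed by the vertices of $G$ and
having at most one positive eigenvalue, such that $M_{vw}>0$ if $vw$ is
an edge, $M_{vw}=0$ if $v\neq w$ are not adjacent, and
\begin{equation}\label{e:balance}
\sum_w M_{vw}u_w=0\qquad\text{for every }v.
\end{equation}
\end{lemma}

\begin{proof}
The closure $\overline X$ of $X$ in the simplicial toric variety of
$\Sigma$ is complete, and meets the orbit of each cone $\sigma$ in a
nonempty set of dimension $2-\dim\sigma$ \cite[Section~6.4]{MS}. The
toric boundary divisors restrict to effective $\QQ$-Cartier divisors
$D_v$ on $\overline X$. Two of them meet in a finite set, which is
nonempty exactly when the vertices are adjacent. Put
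$M_{vw}=D_v\cdot D_w$. The bound on the eigenvalues is the Hodge index
theorem on a resolution of $\overline X$. Equation~\eqref{e:balance}
holds because the $i$th coordinate of $\sum_w u_wD_w$ is the divisor of
the $i$th coordinate function.
\end{proof}

The two proofs that follow adapt the arguments of van der Holst
\cite{vdH}.

\begin{proof}[Proof of Theorem~\ref{t:sep}]
We may assume that $S$ is nonempty. Vectors supported on different
components of $G-S$ are orthogonal with respect to $M$. So for all but at
most one component $C$, the principal submatrix $M_C$ is negative
semidefinite. Fix such a component. Let $u_C$ and $u_S$ be the matrices
whose rows are the $u_v$ with $v\in C$ and $v\in S$ respectively. Then
\eqref{e:balance} gives
\[
M_Cu_C=-M_{C,S}\,u_S.
\]
If $M_C$ is invertible, the rays in $C$ lie in the span of the rays in
$S$.

Otherwise, by the Perron--Frobenius theorem, the kernel of $M_C$ is
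spanned by a positive vector $\pi$. A linear function vanishing on the
rays in $S$ restricts on $C$ to a multiple of $\pi$, so $C$ adds at most
one dimension to the span of $S$. Moreover $\pi^TM_{C,S}\,u_S=0$, and
$\pi^TM_{C,S}\neq0$ because $C$ has a neighbor in $S$. The rays in $S$
thus span a space of dimension at most $|S|-1$.
\end{proof}

\begin{proof}[Proof that (1) implies (2) in Theorem~\ref{t:main}]
By general position and \eqref{e:balance}, every vertex has degree at
least four. A set $S$ of at most three rays spans a space of dimension
$|S|+1$ together with any other ray, so by Theorem~\ref{t:sep} it does
not separate $G$. Thus $G$ is $4$-connected.

Suppose that $G$ is planar, and let $S$ consist of three vertices on one
face. Choose a nonzero linear function $\ell$ vanishing on these rays,
and put $x_v=\ell(u_v)$. Then $Mx=0$, and $x_v\neq0$ for $v\notin S$. Let
$V_+$ and $V_-$ be the sets where $x$ is positive and negative. Each
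vertex of $S$ has a neighbor outside $S$, so the equation $Mx=0$ shows
that it has neighbors in both $V_+$ and $V_-$.

Let $C$ be a component of the subgraph induced on $V_+$. Since $G-S$ is
connected, $C$ has a neighbor in $V_-$, and therefore
\[
x_C^TM_Cx_C=-\sum_{v\in C,\ w\in V_-}x_vM_{vw}x_w>0.
\]
Two such components would give $M$ two positive eigenvalues. So $V_+$ is
connected, and likewise $V_-$. Adding a vertex inside the chosen face and
joining it to $S$ now gives a planar graph with a $K_{3,3}$ minor, which
is impossible.
\end{proof}

\section{Complete minors}\label{s:minor}

A \emph{$K_5$-model} in a graph is a collection of five disjoint
connected sets of vertices, any two of which are joined by an edge. By
Wagner's Theorem every $4$-connected nonplanar graph has one. We need a
stronger statement.

\begin{proposition}\label{p:minor}
Every $4$-connected nonplanar graph has a $K_5$-model in which two of the
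five sets are single vertices.
\end{proposition}

The proof uses two lemmas. The first goes back to Robertson, Seymour and
Thomas \cite{RST}, and the second is an instance of Mader's method of
atoms \cite{Mader}. We include proofs of both.

\begin{lemma}\label{l:triangle}
Let $T$ be a triangle in a $4$-connected nonplanar graph $J$. Then $J$
has a $K_5$-model in which the vertices of $T$ form three of the sets.
\end{lemma}

\begin{proof}
We may assume that $J\neq K_5$, so that $J$ contains a subdivision
$\Theta$ of $K_{3,3}$ \cite{Hall}. It has six \emph{nodes}, joined by
nine paths called \emph{branches}. A \emph{tripod} consists of three
disjoint paths, the \emph{legs}, from $T$ to vertices $z_1,z_2,z_3$,
together with two disjoint connected sets $A,A'$ that avoid the legs and
are each adjacent to every $z_i$.

We first find a tripod. By Menger's Theorem there are three disjoint
paths that start in $T$, end at nodes, and contain no other nodes. Choose
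them with as few edges outside $\Theta$ as possible, and call the three
unused nodes \emph{free}. Suppose that the branch from a free node $f$ to
a node $g$ meets the paths, and let $r$ be the point of intersection
closest to $f$. The path through $r$ could be rerouted along the branch
to $f$. By minimality it therefore stays in $\Theta$ after $r$, so it
follows the branch to $g$. Thus this branch meets only one path, and
that path ends at $g$.

Two free nodes $f,f'$ lie on the same side of $K_{3,3}$. Let
$g_1,g_2,g_3$ be the nodes on the other side, and let $R_i$ be the union
of the branches $fg_i$ and $f'g_i$. At most one $g_i$ is free. In that
case one path ends at the third node on the side of $f$, and we reroute
it along the branch from that node to $g_i$. Now the paths end at
$g_1,g_2,g_3$, and $R_i$ meets only the path ending at $g_i$. Truncate
that path at its first vertex $z_i$ on $R_i$. The two components of
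$(R_1\cup R_2\cup R_3)-\{z_1,z_2,z_3\}$ complete a tripod.

Choose a tripod whose legs have the least total length, and suppose that
this length is positive. Since $J-\{z_1,z_2,z_3\}$ is connected, it
contains a path from $A\cup A'$ to a vertex $z$ on a leg, with interior
disjoint from the tripod. Say that it joins $A$ to the first leg. Add its
interior to $A$, add the part of the first leg after $z$ to $A'$, and
replace $z_1$ by $z$. This shortens a leg, a contradiction. Hence
$T=\{z_1,z_2,z_3\}$. Finally $J-T$ is connected, so we can enlarge $A$
until it is adjacent to $A'$.
\end{proof}

\begin{lemma}\label{l:contract}
Let $q$ be a vertex of a triangle-free $4$-connected graph $J$. Then
$J/qx$ is $4$-connected for some neighbor $x$ of $q$.
\end{lemma}

\begin{proof}
Otherwise every edge $qx$ has both ends in a separating set of size four.
Call such separating sets \emph{special}. Choose a special set $S$ and a
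component $A$ of $J-S$ with $|A|$ as small as possible, and let $B$ be
the rest of $J-S$. The set $A$ is not a single vertex, since that vertex
would form a triangle with $q$ and $x$. So $A$ contains an edge. Its ends
have disjoint neighborhoods inside $A\cup S$, which gives $|A|\geq4$.

The vertex $q$ has a neighbor $y\in A$. Let $S'$ be a special set
containing $q$ and $y$, and divide $J-S'$ into nonempty sets $A',B'$ with
no edges between them. Suppose that $A\cap A'\neq\emptyset$. The set
\[
N=(S\cap A')\cup(S\cap S')\cup(A\cap S')
\]
contains $q$ and $y$, and cuts off $A\cap A'\subsetneq A$. By the choice
of $A$ we have $|N|\geq5$, and so $|A\cap S'|>|S\cap B'|$. The
corresponding set that cuts off $B\cap B'$ has $8-|N|\leq3$ elements, so
$B\cap B'=\emptyset$. Then
\[
|B'|=|A\cap B'|+|S\cap B'|<|A\cap B'|+|A\cap S'|\leq|A|,
\]
contrary to the choice of $A$. Thus $A\cap A'=\emptyset$, and by symmetry
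$A\cap B'=\emptyset$. So $A\subseteq S'\setminus\{q\}$, which
contradicts $|A|\geq4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:minor}]
Let $G$ be the graph. Choose a maximal connected set of vertices $Q$ such
that $J=G/Q$ is $4$-connected and nonplanar, and let $q$ be the
contracted vertex. It suffices to find a $K_5$-model in $J$ in which two
sets are single vertices other than $q$. If $J$ has a triangle, then
Lemma~\ref{l:triangle} provides one.

Otherwise Lemma~\ref{l:contract} gives an edge $qx$ such that $J/qx$ is
$4$-connected. This graph is planar by the maximality of $Q$. So
$P=J-\{q,x\}$ is a $3$-connected planar graph, and the neighbors of $q$
and $x$ in $P$ lie on the boundary $C$ of one face. Facial cycles of
$3$-connected planar graphs are induced and nonseparating. No vertex is
adjacent to both $q$ and $x$, so every vertex of $C$ has a neighbor in
the connected set $I=P-C$.

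The neighbors of $q$ and of $x$ do not lie in disjoint arcs of $C$,
because $J$ is nonplanar. Hence $x$ has neighbors $y_1,y_2$ on $C$ such
that $C-\{y_1,y_2\}$ consists of two arcs $C_1,C_2$, each containing a
neighbor of $q$. The vertex $x$ has a third neighbor on $C$, say in
$C_1$. The required model is
\[
\{x\},\qquad \{y_1\},\qquad C_1,\qquad C_2\cup\{q\},\qquad
I\cup\{y_2\}.\qedhere
\]
\end{proof}

\section{Surfaces with two relations}\label{s:surfaces}

In this section $k=\Fp$, and surfaces are irreducible, normal and
projective over $k$. We use the following facts.

\begin{theorem}[Artin \cite{Artin}; see also \cite{Keel} and
{\cite[Theorem~4.5]{Tanaka}}]\label{t:artin}
A normal projective surface over $\Fp$ is $\QQ$-factorial. On such a
surface every numerically trivial divisor has a positive multiple that
is principal, and every nef and big divisor is semiample.
\end{theorem}

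Theorem~\ref{t:artin} allows two operations.

\emph{Moving.} Let $A$ be an effective $\QQ$-divisor with $A^2>0$ that
has nonnegative degree on each of its components. Then $A$ is nef and
big, so for sufficiently divisible $n$ the system $|nA|$ defines a
birational morphism onto a normal surface. By Bertini's Theorem a general
member is a smooth irreducible curve that avoids any given finite set of
points and is transverse to any given smooth curve.

\emph{Contracting.} Let $E$ be a positive rational multiple of an
irreducible curve, with $E^2<0$. Adding a suitable multiple of $E$ to an
ample divisor gives a nef and big divisor, whose multiples contract
exactly this curve. The images of divisors $D$ and $D'$ have intersection
number
\begin{equation}\label{e:contract}
D\cdot D'-\frac{(D\cdot E)(D'\cdot E)}{E^2}.
\end{equation}

We call a symmetric matrix $M$ \emph{realizable} if there is a surface
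with $\QQ$-divisors $D_w$ such that $D_v\cdot D_w=M_{vw}$ for all $v,w$,
where the $D_w$ are positive multiples of distinct irreducible curves, no
three of which have a common point. For a divisor $A$ we write
$A\cdot D$ for the vector $(A\cdot D_w)_w$.

We now describe the matrices that we will realize. Let $H$ be a graph
whose vertex set $W$ is the disjoint union of two connected sets $W_+$
and $W_-$. Let $s\in\RR^W$ be the vector equal to $\pm1$ on $W_\pm$. An
edge is \emph{crossing} if it joins $W_+$ to $W_-$, and \emph{inner}
otherwise. Fix two distinct crossing edges $e_1=\alpha_1\beta_1$ and
$e_2=\alpha_2\beta_2$, with $\alpha_i\in W_+$, and call the other
crossing edges \emph{light}. For a crossing edge $e$, let
$\delta_e\in\RR^W$ be the indicator vector of its two ends. Given weights
$m=(m_e)$ on the edges of $H$, put
\[
M(m)=-L+\sum_{e\text{ crossing}}m_e\delta_e\delta_e^T,
\qquad\text{where}\quad
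x^TLx=\sum_{vw\text{ inner}}m_{vw}(x_v-x_w)^2.
\]
The off-diagonal entries of $M(m)$ are the weights on edges and zero
elsewhere, and $M(m)s=0$. We abbreviate $m_{e_i}$ and $\delta_{e_i}$ to
$m_i$ and $\delta_i$.

Let $\cK\subset\CC^{E(H)}$ be the set of $m$ for which $M(m)$ has corank
at least two. Conjugating $-M(m)$ by the diagonal matrix with entries
$s_w$ gives the Laplacian of $H$, with the signs of the crossing weights
reversed. By the matrix-tree theorem, $\cK$ is defined by the spanning
tree polynomial of $H$ with these changes of sign.

Suppose that the light weights are zero and the other weights are
positive. The image of $L$ consists of the vectors with sum zero on both
$W_+$ and $W_-$. Choose $\varphi$ with $L\varphi=\delta_1-\delta_2$, and
put
\[
R=(\delta_1-\delta_2)\cdot\varphi=\varphi^TL\varphi>0.
\]
This number depends only on the inner weights. We call such an $m$
\emph{critical} if $1/m_1+1/m_2=R$.

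\begin{lemma}\label{l:critical}
Let $m^\circ$ be critical. The kernel of $M(m^\circ)$ is two-dimensional,
and contains a unique vector $y$ with $m_1^\circ\,\delta_1\cdot y=1$ and
$y_{\beta_1}=0$. It satisfies $m_2^\circ\,\delta_2\cdot y=-1$ and
$Ly=\delta_1-\delta_2$. Near $m^\circ$, the hypersurface $\cK$ is the
graph of a rational function over $\QQ$ that expresses $m_2$ in terms of
the other weights.
\end{lemma}

\begin{proof}
Let $m$ have zero light weights and positive other weights. A vector $y$
is in the kernel of $M(m)$ if and only if $Ly=j_1\delta_1+j_2\delta_2$,
where $j_i=m_i\,\delta_i\cdot y$. Summing over $W_+$ gives $j_2=-j_1$. If
$j_1=0$, then $y$ is a multiple of $s$. A solution with $j_1=1$ is a
vector that differs from $\varphi$ by a constant on each of $W_\pm$, and
satisfies $\delta_1\cdot y=1/m_1$ and $\delta_2\cdot y=-1/m_2$. One
exists exactly when $m$ is critical. This proves the statements about the
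kernel. It also shows that $\cK$ does not contain the line through
$m^\circ$ in the direction of $m_2$. The last statement follows, since
the equation of $\cK$ has degree at most one in $m_2$.
\end{proof}

The following proposition is the main step of the construction.

\begin{proposition}\label{p:realize}
Let $m^\circ$ be critical and rational. Obtain $m\in\cK$ from $m^\circ$
by changing the light weights to reciprocals of positive integers, and
adjusting $m_2$ as in Lemma~\ref{l:critical}. If these integers are all
sufficiently large, then $M(m)$ is realizable.
\end{proposition}

We start from a fibration with two prescribed fibers. For general results
on prescribing a fiber see \cite{Winters}.

\begin{lemma}\label{l:fibration}
Fix positive rational inner weights. There are a positive integer
$\lambda$, a realization $(Y,(D_w))$ of $-L$, and pairwise disjoint smooth
irreducible curves $\sigma_e$ in the smooth locus of $Y$, one for each
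crossing edge $e$, such that $T_e=\sigma_e/\lambda$ satisfies
$T_e\cdot D=\delta_e$. The curve $\sigma_e$ meets each of the two curves
$D_w$ with $w\in e$ in one point, and meets no other $D_w$.
\end{lemma}

\begin{proof}
Choose $\lambda$ such that $\ell_e=\lambda^2/m_e$ is an integer for every
inner edge $e$. Choose stable pointed curves $C_\pm$ with smooth
components, whose dual graphs are the subgraphs induced on $W_\pm$. Give
each curve one marked point for every crossing edge, on the component at
which that edge ends. By raising the genus of a component we can arrange
that $C_+$ and $C_-$ have the same arithmetic genus.

The moduli stack of stable pointed curves is smooth and irreducible
\cite{DM,Knudsen}. So there is a smooth irreducible quasiprojective
variety $Z$ carrying an everywhere versal family that has $C_\pm$ as
fibers over points $z_\pm$; one can take the Hilbert scheme of
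pluricanonically embedded stable pointed curves. At the node $e$ of
$C_\pm$ the family has a formal equation $\xi\eta=t_e$, and the $t_e$
form part of a regular system of parameters at $z_\pm$. Fix $\ell\geq2$
larger than all the $\ell_e$, and choose maps
$\operatorname{Spec}k[t]/(t^\ell)\to Z$ centered at $z_\pm$ under which
$t_e\mapsto t^{\ell_e}$.

The graphs of these two maps, placed over distinct points of
$\mathbb A^1$, are disjoint curvilinear subschemes of
$Z\times\mathbb A^1$. A general complete intersection curve of high
degree containing them is smooth along them, and is irreducible by
Bertini's Theorem. Let $B$ be its smooth projective model. Over an open
subset of $B$ we obtain a family with smooth general fiber that has
$C_\pm$ as fibers, and has the singularity $\xi\eta=t^{\ell_e}$ at the
node $e$. Extend it to a projective surface $Y\to B$, and resolve all
singularities outside these two fibers. The marked points give sections
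$\sigma_e$, which we make disjoint by blowing up points in other fibers.

Let $D_w$ be $\lambda$ times the component $w$ of $C_\pm$. For an inner
edge $e=vw$ we have $D_v\cdot D_w=\lambda^2/\ell_e=m_e$. The fibers
$C_\pm$ are reduced and have degree zero on their components, so the
intersection matrix is $-L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:realize}]
Take the surface of Lemma~\ref{l:fibration}. It depends only on the inner
weights. Put $T=T_{e_1}$ and $\kappa=T^2$. Let $y^\circ$ be the kernel
vector of $M(m^\circ)$ given by Lemma~\ref{l:critical}, and fix a
positive integer $N$ with
\begin{equation}\label{e:N}
\kappa+2N>0,\qquad N+y^\circ_w>0\quad\text{for all }w\in W.
\end{equation}
The light weights will be chosen small after this choice.

\emph{Step 1: the light edges.} For each light edge $e$, blow up general
points of $\sigma_e$ until $\sigma_e^2=-\lambda^2/m_e$. This is possible
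because $1/m_e$ is a large integer. Now $T_e^2=-1/m_e$, and we contract
all these curves. By \eqref{e:contract}, the images of the $D_w$ realize
\[
M'=M(m)-m_1\delta_1\delta_1^T-m_2\delta_2\delta_2^T.
\]
The curve $T$ is not affected, so we still have $T^2=\kappa$ and
$T\cdot D=\delta_1$.

\emph{Step 2: two nef divisors.} For $m$ near $m^\circ$ the kernel of
$M(m)$ is two-dimensional. It contains a unique vector $y$ with
$m_1\,\delta_1\cdot y=1$ and $y_{\beta_1}=0$, and this vector is rational
and close to $y^\circ$. The number $\mu=-m_2\,\delta_2\cdot y$ is close
to $1$, and
\begin{equation}\label{e:y}
M'y=-\delta_1+\mu\delta_2.
\end{equation}

Consider the linear map $(t,\psi)\mapsto t\delta_1+M'\psi$ from
$\RR\times\RR^W$ to the hyperplane $s^\perp$. When the light weights are
zero we have $M'=-L$. The map is then surjective, and sends
$(1,N\mathbf 1)$ to $\delta_1$. So for small light weights the equation
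$t\delta_1+M'\psi=\delta_1$ has a rational solution close to
$(1,N\mathbf 1)$. Put
\[
A_1=tT+\sum_w\psi_wD_w,\qquad A_2=A_1+\sum_wy_wD_w.
\]
By \eqref{e:y} we have
\[
A_1\cdot D=\delta_1,\qquad A_2\cdot D=\mu\delta_2.
\]
By \eqref{e:N} all coefficients of $A_1$ and $A_2$ are positive. The
number $A_1\cdot T$ is close to $\kappa+2N$, and
$A_2\cdot T=A_1\cdot T+1/m_1$, so both are positive. Thus $A_1^2$ and
$A_2^2$ are positive, and both divisors can be moved.

\emph{Step 3: the edges $e_1$ and $e_2$.} Choose general members of
$|nA_1|$ and $|nA_2|$, for the same sufficiently divisible $n$. They meet
transversally in $n^2A_1\cdot A_2$ smooth points of the surface, none of
which lies on any $D_w$. Blow up these points, and let $E_1,E_2$ be $1/n$
times the strict transforms. They are disjoint, with
$E_1\cdot D=\delta_1$ and $E_2\cdot D=\mu\delta_2$, and
\begin{align*}
E_1^2&=A_1\cdot(A_1-A_2)=-\delta_1\cdot y=-1/m_1,\\
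E_2^2&=A_2\cdot(A_2-A_1)=\mu\,\delta_2\cdot y=-\mu^2/m_2.
\end{align*}
Contract both curves. By \eqref{e:contract}, the intersection matrix of
the $D_w$ becomes
$M'+m_1\delta_1\delta_1^T+m_2\delta_2\delta_2^T=M(m)$. Each curve that we
have contracted met exactly two of the $D_w$, so no three of them have a
common point.
\end{proof}

\section{Proof of the Tropical Steinitz Theorem}\label{s:proof}

It remains to prove that (2) implies (1) in Theorem~\ref{t:main}. It
suffices to work over $k=\Fp\subseteq K$, since extending an
algebraically closed field preserves both irreducibility and the
tropicalization.

Let $G$ be $4$-connected and nonplanar. By Proposition~\ref{p:minor} it
has a $K_5$-model
\[
\{a\},\quad\{b\},\quad B_1,\quad B_2,\quad B_3.
\]
The graph $H=G-\{a,b\}$ is $2$-connected, so we may enlarge the $B_i$
until they partition its vertex set $W$. Let $N_a$ and $N_b$ be the sets
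of neighbors of $a$ and $b$ in $W$. Each of them meets all three $B_i$.
We use the notation of Section~\ref{s:surfaces}, with
$W_+=B_1\cup B_2$ and $W_-=B_3$, and with $e_i$ an edge from $B_i$ to
$B_3$.

The hypersurface $\cK$ is irreducible. Indeed, the spanning tree
polynomial has degree one in each variable. A factorization would
therefore express the cycle matroid of $H$ as a direct sum, which is
impossible for a $2$-connected graph.

Let $\cK'\subseteq\cK$ be the Zariski open set where $M(m)$ has corank
exactly two, and no nonzero vector in its kernel vanishes on all of $N_a$
or on all of $N_b$. Let $\cP$ be the set of triples
$(m,f,g)\in\cK'\times\CC^W\times\CC^W$ such that
\[
M(m)f\text{ vanishes outside }N_a,\qquad
M(m)g\text{ vanishes outside }N_b.
\]
For $m\in\cK'$ the rows of $M(m)$ indexed by $W\setminus N_a$ are
linearly independent, and the same is true for $N_b$. So $\cP$ is a
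vector bundle over $\cK'$.

To a triple in $\cP$ we associate vectors in $\CC^4$, one for each vertex
of $G$. Extend $s$ to a basis $s,y$ of the kernel of $M(m)$, and put
\begin{equation}\label{e:u}
u_w=(s_w,y_w,f_w,g_w)\ \text{ for }w\in W,\qquad
u_a=(0,0,-1,0),\qquad u_b=(0,0,0,-1).
\end{equation}
Call the triple \emph{general} if any four of these vectors are linearly
independent. This does not depend on $y$, and is a Zariski open
condition. Call a real triple \emph{positive} if all entries of $f$ and
$g$ are positive, $M(m)f$ is positive on $N_a$, and $M(m)g$ is positive
on $N_b$.

We deduce the theorem from two claims, which are proved afterwards.

\begin{claim}\label{cl:positive}
There is a positive triple $(m^\circ,f^\circ,g^\circ)\in\cP$ with
$m^\circ$ critical.
\end{claim}

\begin{claim}\label{cl:general}
There is a general triple in $\cP$.
\end{claim}

Since $\cP$ is a vector bundle, there is a neighborhood $U$ of $m^\circ$
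in the real points of $\cK'$ over which every fiber contains a positive
triple. Let $\mathcal R\subset U$ be the set of rational $m$ with all
weights positive for which $M(m)$ is realizable.

We check that $\mathcal R$ is Zariski dense in $\cK$. Any rational inner
weights and rational $m_1$ close to those of $m^\circ$ determine a
rational critical point of $U$. For each such choice,
Proposition~\ref{p:realize} gives points of $\mathcal R$ whose light
weights range over a product of infinite sets. So the image of
$\mathcal R$ under the projection that forgets $m_2$ is Zariski dense.
The closure of $\mathcal R$ therefore has the same dimension as the
irreducible hypersurface $\cK$.

By Claim~\ref{cl:general}, the general triples map onto a nonempty open
subset of $\cK$, so some $m\in\mathcal R$ lies in that subset. The fiber
of $\cP$ over $m$ is a vector space defined over $\QQ$. The general
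triples form a nonempty Zariski open subset of this fiber, and the
positive triples form a nonempty open subset of its real points. We can
thus fix a rational triple $(m,f,g)$ that is both positive and general,
with $m\in\mathcal R$. We also take $y$ rational.

Let $(Y,(D_w))$ realize $M(m)$. By positivity the divisors
$\sum f_wD_w$ and $\sum g_wD_w$ can be moved. We obtain positive rational
multiples of new irreducible curves
\[
D_a\sim_\QQ\sum_{w\in W}f_wD_w,\qquad
D_b\sim_\QQ\sum_{w\in W}g_wD_w,
\]
such that no three of the curves $D_v$, for $v$ a vertex of $G$, have a
common point. We have $D_a\cdot D=M(m)f$, $D_b\cdot D=M(m)g$, and
$D_a\cdot D_b=g^TM(m)f>0$. So two distinct curves $D_v,D_w$ meet if and
only if $vw$ is an edge of $G$.

For $i=1,\dots,4$ let $Z_i=\sum_v(u_v)_iD_v$. The divisors $Z_3$ and
$Z_4$ are $\QQ$-linearly trivial by construction. For $i=1,2$ we have
$Z_i\cdot D=0$, so $Z_i^2=0$ and $Z_i\cdot D_a=0$. Since $D_a^2>0$, the
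Hodge index theorem shows that $Z_i$ is numerically trivial. By
Theorem~\ref{t:artin} there are a positive integer $n$ and rational
functions $x_1,\dots,x_4$ on $Y$ with $\operatorname{div}(x_i)=nZ_i$.
They define a morphism
\[
Y\setminus\bigcup_vD_v\longrightarrow(k^*)^4.
\]
Let $X$ be the closure of its image, which is irreducible.

We compute $\trop(X)$ as in geometric tropicalization \cite{HKT}. By
\cite{BG} it is the set of vectors $(\nu(x_1),\dots,\nu(x_4))$, where
$\nu$ ranges over the real valuations of $k(X)$ that are trivial on $k$.
All of these extend to $k(Y)$, so we may let $\nu$ range over valuations
of $k(Y)$. Such a valuation has a center on $Y$. Evaluating $\nu$ on
local equations of Cartier multiples of the $D_v$ defines numbers
$\nu(D_v)\geq0$, which are positive only if $D_v$ contains the center,
and
\[
(\nu(x_1),\dots,\nu(x_4))=n\sum_v\nu(D_v)\,u_v.
\]
This vector lies in $\pos(u_v,u_w)$ for some edge $vw$.

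Conversely, let $vw$ be an edge, and choose a point of $D_v\cap D_w$.
Local equations $h_v,h_w$ of Cartier multiples of the two divisors form a
system of parameters there. The completed local ring is thus a domain
that is finite over $k[[h_v,h_w]]$. Extending monomial valuations to this
ring shows that $(\nu(D_v),\nu(D_w))$ can be any pair of positive
numbers. Hence
\[
\trop(X)=\bigcup_{vw\in E(G)}\pos(u_v,u_w).
\]
In particular $X$ is a surface. Any four of the $u_v$ are linearly
independent, so these cones meet only along common faces. They form a fan
in general position with link $G$. \qed

\begin{proof}[Proof of Claim~\ref{cl:positive}]
Give weight $\tau$ to every edge inside one of the $B_i$. Give the edges
between $B_1$ and $B_2$ fixed positive weights with sum $1/2$, give the
light edges weight zero, and put $m_1=m_2=2/R$. This $m$ is critical. We
show that it has the required property for large $\tau$.

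Let $c$ be a fixed vector with sum zero on both $W_+$ and $W_-$, and let
$L\varphi=c$. The energy $\varphi^TL\varphi$ is the maximum over $x$ of
$2c\cdot x-x^TLx$, so it does not increase with $\tau$. Hence the
oscillation of $\varphi$ on each $B_i$ tends to zero as
$\tau\to\infty$. Summing the equations $L\varphi=c$ over $B_1$ then gives
\begin{equation}\label{e:limit}
\varphi_{\alpha_1}-\varphi_{\alpha_2}\longrightarrow
2\sum_{w\in B_1}c_w.
\end{equation}
Taking $c=\delta_1-\delta_2$, we find that $R\to2$, and that the vector
$y$ of Lemma~\ref{l:critical} tends to the vector with values $1,-1,0$ on
$B_1,B_2,B_3$. The values of $s$ are $1,1,-1$. Since $N_a$ and $N_b$ meet
every $B_i$, the restrictions of $s$ and $y$ to either set are
independent for large $\tau$. Thus $m\in\cK'$.

Fix nonnegative vectors $c_1,c_2,c_3$, each with sum one, such that $c_i$
has support $N_a\cap B_i$. For $\theta\in\RR$ put
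$c(\theta)=(1+\theta)c_1+(1-\theta)c_2+2c_3$. Let $f$ be the solution of
\[
Lf=\delta_1+\delta_2-c(\theta),\qquad
f_{\alpha_1}+f_{\alpha_2}=f_{\beta_1}+f_{\beta_2}=R/2.
\]
The number $(\delta_1-\delta_2)\cdot f$ is an affine function of
$\theta$, and by \eqref{e:limit} it tends to $-2\theta$. So it vanishes
at some $\theta=\theta(\tau)$ tending to zero. For this $\theta$ we have
$\delta_1\cdot f=\delta_2\cdot f=R/2$, and therefore
\[
M(m)f=-Lf+\delta_1+\delta_2=c(\theta).
\]
For large $\tau$ this vector is positive on $N_a$ and zero elsewhere.
Moreover every entry of $f$ tends to $1/2$. The same construction with
$N_b$ gives $g$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:general}]
Let $r$ be the number of vertices of $G$. Since $G$ is $4$-connected, a
theorem of Lov\'asz, Saks and Schrijver \cite{LSS} gives vectors
$z_v\in\RR^{r-4}$, any $r-4$ of which are linearly independent, such that
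$z_v\perp z_w$ whenever $v\neq w$ are not adjacent. As in rigidity theory
\cite{Alfakih,CGT}, we consider their Gram matrix $\Omega$. Its kernel is
the four-dimensional space of linear relations among the $z_v$, and it
projects isomorphically onto any four coordinates.

The kernel of the principal submatrix $\Omega_W$ consists of the
relations that do not involve $z_a$ or $z_b$. It is two-dimensional, and
projects isomorphically onto any two coordinates in $W$. In particular it
contains a vector with no zero entry. After rescaling the $z_w$ we may
assume that this vector is $s$. Then $\Omega_W=M(m)$ for some
$m\in\cK'$. The kernel of $\Omega$ contains vectors $(f,-1,0)$ and
$(g,0,-1)$, where the last two entries are indexed by $a$ and $b$. The
vectors $M(m)f$ and $M(m)g$ are the restrictions to $W$ of the columns
$a$ and $b$ of $\Omega$, so $(m,f,g)\in\cP$. The four coordinates of the
vectors \eqref{e:u} form a basis of the kernel of $\Omega$, so this
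triple is general.
\end{proof}

\begin{remark}\label{r:char}
The characteristic is used only through Theorem~\ref{t:artin}. The proof
of Lemma~\ref{l:fibration} also works over $\overline\QQ$. Reducing that
surface modulo all but finitely many primes, and treating the remaining
primes separately, shows that the numbers $\sigma_e^2$ can be bounded
independently of $p$. The threshold in Proposition~\ref{p:realize}
depends on the surface only through these numbers. We can therefore
replace $\mathcal R$ by the set of weights that are realizable for all
$p$ at once, and obtain a single fan that works in every positive
characteristic. The proof gives no bound on the degree of $X$ that is
uniform in $p$, so we cannot pass to characteristic zero in this way.
\end{remark}

\section{Open Problems}\label{s:open}

\begin{description}
\item[Characteristic zero] Does Theorem~\ref{t:main} hold over $\CC$? By
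Remark~\ref{r:char}, an obstruction would have to fail in every positive
characteristic. In particular it cannot come from the signature of the
tropical Laplacian alone.

\item[Trivalent graphs] Which $3$-connected graphs are tropical links?
The planar ones are, and Example~\ref{e:sharp} is not. Is every
cyclically $4$-edge-connected trivalent graph a tropical link? Our
construction does not reach these graphs, because the vertices $a$ and
$b$ must have degree at least four.

\item[Higher codimension] If any $n$ or fewer rays of the tropicalization
of an irreducible surface in $(K^*)^n$ are linearly independent, then its
link is $n$-connected by Theorem~\ref{t:sep}. Which $n$-connected graphs
occur for $n\geq5$? Nonplanar graphs are those with Colin de Verdi\`ere
number at least four \cite{CdV}. Is the condition in general that this
number is at least $n$?
\end{description}

\end{document}
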